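\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\with}{\,:\,}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\spdim}{spdim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Stanley depth and truncated Taylor resolutions]{Stanley depth and truncated Taylor resolutions}
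\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E40; Secondary: 13D02, 55U10.}
\keywords{Monomial ideal; lcm lattice; Stanley depth; Taylor resolution.}

\begin{abstract}
Katth\"an reduced Stanley's inequality for monomial ideals and their quotients to ideals whose lcm lattices come from simplicial spanning trees.
We give a short, self-contained proof of this theorem.
The spanning tree is a basis of a free syzygy module in the Taylor resolution, and the required ideal is obtained by multiplying the generators by new variables.

As a by-product, we recover the classification of maximal lattices.
\end{abstract}

\maketitle

\section{Introduction}
Let $I$ be a monomial ideal in a polynomial ring $S$ over a field $\KK$, and let $M$ be one of the modules $S/I$ and $I$.
Stanley \cite{St} conjectured that $\depth M \leq \sdepth M$, where $\sdepth$ is the Stanley depth.
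We call this \emph{Stanley's inequality}.
Duval, Goeckner, Klivans and Martin \cite{DGKM} showed that it can fail for $S/I$, so the problem is now to decide when it holds.
For a fixed number of generators and a fixed projective dimension, Katth\"an \cite{K} reduced this problem to ideals governed by the following complexes, which go back to Kalai \cite{kalai}.

\begin{definition}
Let $p \geq 2$. A $(p-1)$-dimensional simplicial complex $\Delta$ on $[k] = \set{1,\dotsc,k}$ is a \emph{stoss complex} if it is acyclic over $\KK$ and contains every subset of $[k]$ with fewer than $p$ elements.
\end{definition}

For any simplicial complex $\Delta$ on $[k]$ we write $\Delta|_V$ for the subcomplex induced on $V$, and we put
\[ \Lc(\Delta) := \set{V \subseteq [k] \with V = \emptyset \text{ or } \Delta|_V \text{ is acyclic}}, \]
ordered by inclusion. Let $L_I$ denote the lcm lattice of $I$.
The purpose of this note is to give a simple proof of the main theorem of \cite{K}.

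\begin{theorem}[{\cite[Theorem 1.2]{K}}]\label{thm:main}
Fix $k, p \geq 2$. Suppose that $R/J$ satisfies Stanley's inequality whenever $J$ is a monomial ideal in a polynomial ring $R$ such that $L_J \cong \Lc(\Delta)$ for a $(p-1)$-dimensional stoss complex $\Delta$ on $[k]$.
Then $S/I$ satisfies Stanley's inequality whenever $I \subset S$ is a monomial ideal with $k$ minimal generators and $\pdim S/I = p$.

Likewise, if all these ideals $J$ satisfy Stanley's inequality, then so do all these ideals $I$.
\end{theorem}

The only earlier proof known to us is the one in \cite{K}.
It starts from two monotonicity theorems for maps of lcm lattices: that of Gasharov, Peeva and Welker \cite{GPW} for the projective dimension, and that of Ichim, Katth\"an and Moyano-Fern\'andez \cite{lcm} for the Stanley depth.
It then classifies the lattices that are maximal for their projective dimension.
This is done by tracking Betti numbers, via crosscut complexes, as single elements are added to a lattice, and by reconstructing a maximal lattice from its Scarf complex.

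Our proof needs neither the monotonicity theorems nor the classification.
It consists of two constructions.
First, if $\pdim S/I = p$, then the image of the $p$-th differential of the Taylor resolution is free, so some of the Taylor relations form a basis of it.
These relations are the top faces of a stoss complex $\Delta$.
Second, we multiply the generators of $I$ by monomials in new variables, so that the lcm lattice grows to $\Lc(\Delta)$.
A Stanley decomposition for the new ideal $J$ then has one for $I$ as a slice.

Several of the ingredients have precedents.
For $p = 2$, the choice of a basis among the Taylor relations gives the relation trees of Herzog, Hibi and Zheng \cite{HHZ}; see also Fl{\o}ystad \cite{F}.
Faridi and Hersey \cite[Section 3]{FH} use it to show that $S/I$ is then resolved by a tree, and our first step is their argument carried out in homological degree $p$.
The multipliers in the second step are the usual monomials realizing a lattice as an lcm lattice \cite{P,M}, and multiplying the generators to refine the lattice resembles the deformations of Bayer, Peeva and Sturmfels \cite{BPS}.
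The slicing is the known behavior of Stanley decompositions under localization, see Nasir \cite{N}; setting variables equal to $1$ is also one of the steps in \cite{lcm}.
What we add is the observation that these devices together give Theorem~\ref{thm:main} directly.
Apart from textbook facts, we prove everything that we use.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} contains the proof.
Section~\ref{sec:supp}, which is not needed for Theorem~\ref{thm:main}, derives the accompanying structural results of \cite{K} and shows that one ideal per stoss complex suffices.

\section{Preliminaries}\label{sec:prelim}
All polynomial rings and homology groups are taken over $\KK$, and \emph{acyclic} means that all reduced homology vanishes.
Throughout, $I \subset S = \KK[x_1,\dotsc,x_n]$ is a monomial ideal with minimal monomial generators $m_1,\dotsc,m_k$, where $k \geq 2$.

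\subsection{Stanley decompositions}
A \emph{cone} is a set of monomials $x_1^{b_1}\dotsm x_n^{b_n}$ defined by one condition for each variable, either $b_j = a_j$ or $b_j \geq a_j$, with $a_j \in \NN$.
Its \emph{codimension} is the number of equations among these conditions.
Thus cones are the monomial bases of Stanley spaces.
A \emph{Stanley decomposition} of $I$, resp.\ of $S/I$, is a partition of the set of monomials inside $I$, resp.\ outside $I$, into finitely many cones.
The \emph{Stanley projective dimension} $\spdim M$ is the least $r$ for which $M$ has a Stanley decomposition into cones of codimension at most $r$, and $\sdepth M = n - \spdim M$.
By the Auslander--Buchsbaum formula, Stanley's inequality reads
\[ \spdim M \leq \pdim M. \]

\subsection{The lcm lattice}
For $F \subseteq [k]$ let $m_F := \lcm(m_i \with i \in F)$, with $m_\emptyset = 1$.
The \emph{lcm lattice} $L_I$ is the set of all $m_F$, ordered by divisibility.
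We record it as a family of subsets of $[k]$. For a monomial $m$, put
\[ V_I(m) := \set{i \with m_i \mid m}, \qquad\text{and let}\qquad \Vc(I) := \set{V_I(m) \with m \text{ a monomial}}. \]
Since $m_F \mid m$ if and only if $F \subseteq V_I(m)$, the maps $m \mapsto V_I(m)$ and $V \mapsto m_V$ are mutually inverse isomorphisms between $L_I$ and $\Vc(I)$.
Note also that $m \in I$ if and only if $V_I(m) \neq \emptyset$.

\subsection{Simplicial resolutions}
Let $\Delta$ be a simplicial complex with vertex set $[k]$.
Let $\FF_\Delta$ be the complex of free $S$-modules that has, for each face $F \in \Delta$, a basis element $e_F$ of homological degree $|F|$ and multidegree $m_F$, with
\[ \partial e_F = \sum_{i \in F} \pm \frac{m_F}{m_{F \setminus \set{i}}}\, e_{F \setminus \set{i}} \]
and the usual simplicial signs. Its zeroth homology is $S/I$.

\begin{lemma}[\cite{BPS}]\label{lem:bps}
The complex $\FF_\Delta$ is a resolution of $S/I$ if and only if $\Vc(I) \subseteq \Lc(\Delta)$.
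\end{lemma}
\begin{proof}
The component of $\FF_\Delta$ in multidegree $m$ has the basis $(m/m_F)e_F$ with $F \in \Delta|_{V_I(m)}$, so it is the augmented chain complex of $\Delta|_{V_I(m)}$.
If $V_I(m) = \emptyset$, it is concentrated in homological degree $0$ and there is nothing to check.
Otherwise $(S/I)_m = 0$, and the requirement is that $\Delta|_{V_I(m)}$ be acyclic.
\end{proof}

In particular, the full simplex always gives a resolution.
This is the \emph{Taylor resolution} $T_\bullet$, of length $k$.

\section{Extremal ideals}\label{sec:main}
Following \cite{K}, we call an ideal $J$ \emph{extremal} if $L_J \cong \Lc(\Delta)$ for a stoss complex $\Delta$.
We attach to $I$ first a stoss complex and then an extremal ideal.

\subsection{The stoss complex of an ideal}

\begin{proposition}\label{prop:tree}
If $2 \leq p \leq k$ and $\pdim S/I \leq p$, then $\Vc(I) \subseteq \Lc(\Delta)$ for some $(p-1)$-dimensional stoss complex $\Delta$ on $[k]$.
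\end{proposition}
\begin{proof}
The nonzero module $N := \partial(T_p)$ is a $p$-th syzygy module of $S/I$.
It is therefore projective and, being graded, free.
Among its homogeneous generators $\partial e_F$ with $|F| = p$, choose a minimal generating subset $\set{\partial e_F \with F \in B}$.
By the graded Nakayama lemma, this is a basis of $N$. Hence
\[ 0 \longrightarrow \bigoplus_{F \in B} S e_F \longrightarrow T_{p-1} \longrightarrow \dotsb \longrightarrow T_0 \]
is a resolution of $S/I$.
It equals $\FF_\Delta$ for the $(p-1)$-dimensional simplicial complex $\Delta := B \cup \set{F \subseteq [k] \with |F| < p}$.
Lemma~\ref{lem:bps} gives $\Vc(I) \subseteq \Lc(\Delta)$.
As $[k] \in \Vc(I)$, the complex $\Delta$ itself is acyclic, so it is a stoss complex.
\end{proof}

\subsection{Enlarging the lattice}
We need the fact that makes $\Lc(\Delta)$ a lattice. It is Lemma 4.6 of \cite{K}; here is a short proof.

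\begin{lemma}\label{lem:meet}
For a stoss complex $\Delta$, the family $\Lc(\Delta)$ is closed under intersections.
\end{lemma}
\begin{proof}
Let $\dim \Delta = p-1$, and let $V, W \in \Lc(\Delta)$ with $U := V \cap W \neq \emptyset$.
For $i < p-2$ we have $\tilde H_i(\Delta|_U) = 0$, because $\Delta|_U$ has the same $(p-2)$-skeleton as the simplex on $U$.
For $i \geq p-2$, the Mayer--Vietoris sequence gives $\tilde H_i(\Delta|_U) \cong \tilde H_{i+1}(\Delta|_V \cup \Delta|_W)$.
This group vanishes, because $\Delta$ has no nonzero cycles of dimension $p-1$ or more.
\end{proof}

Given a stoss complex $\Delta$, take a new variable $y_V$ for each $V \in \Lc(\Delta)$, and put
\[ u_i := \prod_{V \in \Lc(\Delta),\ i \notin V} y_V, \qquad J := (m_1u_1,\dotsc,m_ku_k) \subset R := S[y_V \with V \in \Lc(\Delta)]. \]
These generators of $J$ are minimal, since no $m_i$ divides another one.

\begin{proposition}\label{prop:lift}
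If $\Vc(I) \subseteq \Lc(\Delta)$, then
\begin{enumerate}
\item $\Vc(J) = \Lc(\Delta)$;
\item $\spdim S/I \leq \spdim R/J$ and $\spdim I \leq \spdim J$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $m \in S$ be a monomial and $u$ a monomial in the new variables.
Then $u_i \mid u$ if and only if $i$ lies in every $V$ with $y_V \nmid u$. Therefore
\begin{equation}\label{eq:VJ}
V_J(mu) = V_I(m) \cap \bigcap_{y_V \nmid u} V.
\end{equation}
Let $y$ be the product of all the $y_V$.

(1) The right-hand side of \eqref{eq:VJ} lies in $\Lc(\Delta)$ by the hypothesis and Lemma~\ref{lem:meet}.
Every $W \in \Lc(\Delta)$ occurs, namely for $m = m_{[k]}$ and $u = y/y_W$.

(2) By \eqref{eq:VJ} with $u = y$, we have $m \in I$ if and only if $my \in J$.
For a cone $C$ in $R$, the slice $\set{m \in S \with my \in C}$ is either empty or the cone in $S$ defined by the conditions that $C$ imposes on $x_1,\dotsc,x_n$.
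In the latter case its codimension is at most that of $C$.
So the nonempty slices of a Stanley decomposition of $R/J$, resp.\ $J$, form a Stanley decomposition of $S/I$, resp.\ $I$, and no codimension has increased.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pdim S/I = p$. The Taylor resolution shows that $p \leq k$.
Choose $\Delta$ by Proposition~\ref{prop:tree} and form $J \subset R$ as above.
By Proposition~\ref{prop:lift}(1) we have $L_J \cong \Vc(J) = \Lc(\Delta)$, so the hypothesis of the theorem applies to $J$.
Moreover, Lemma~\ref{lem:bps}, applied to $J$, yields a free resolution of $R/J$ of length $p$.
With Proposition~\ref{prop:lift}(2) we obtain
\[ \spdim S/I \leq \spdim R/J \leq \pdim R/J \leq p = \pdim S/I \]
under the hypothesis for quotients, and
\[ \spdim I \leq \spdim J \leq \pdim J \leq p-1 = \pdim I \]
under the hypothesis for ideals.
\end{proof}

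\section{Supplements}\label{sec:supp}
We begin with a small instance of the construction.

\begin{example}
Let $I = (x_2x_3, x_1x_3, x_1x_2)$, so that $p = 2$ and $\Vc(I) = \set{\emptyset, 1, 2, 3, 123}$.
Here $\partial e_{13} = \partial e_{12} + \partial e_{23}$, and we may take $B = \set{12, 23}$.
Then $\Delta$ is a path, $\Lc(\Delta) = \Vc(I) \cup \set{12, 23}$, and
\[ J = y_\emptyset \cdot (x_2x_3\,y_2y_3y_{23},\ x_1x_3\,y_1y_3,\ x_1x_2\,y_1y_2y_{12}). \]
\end{example}

\subsection{Maximal lattices}
The next two statements correspond to Theorem 4.3, Corollary 4.4 and Theorem 4.5 of \cite{K}.
There they are steps towards Theorem~\ref{thm:main}; here they come out afterwards.

\begin{corollary}\label{cor:res}
Let $L_I \cong \Lc(\Delta)$ for a $(p-1)$-dimensional stoss complex $\Delta$ on $[k]$.
After renumbering the generators, $\Vc(I) = \Lc(\Delta)$, the complex $\FF_\Delta$ is the minimal free resolution of $S/I$, and $\Delta$ is the Scarf complex of $I$.
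In particular $\pdim S/I = p$, and the Betti numbers of $S/I$ are $\binom{k}{i}$ for $i < p$ and $\binom{k-1}{p-1}$ for $i = p$.
\end{corollary}
\begin{proof}
The atoms of both $\Vc(I)$ and $\Lc(\Delta)$ are the singletons, so an isomorphism between them is induced by a permutation of $[k]$.
We may thus assume that they are equal, and then $\FF_\Delta$ is a resolution by Lemma~\ref{lem:bps}.

The Scarf complex consists of the $F \subseteq [k]$ for which $m_G = m_F$ implies $G = F$.
Note that $\Delta \subseteq \Lc(\Delta) = \Vc(I)$.
If $F \in \Delta$ and $m_G = m_F$, then $G \subseteq V_I(m_F) = F$, hence $G \in \Delta$ and $G = V_I(m_G) = F$.
So $\Delta$ lies in the Scarf complex, and in particular $\FF_\Delta$ is minimal.
Conversely, if $F$ is a Scarf face, then $e_F$ is the only basis element of $T_\bullet$ of multidegree $m_F$, so $S/I$ has a nonzero Betti number in this multidegree.
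Thus $m_F = m_G$ for some $G \in \Delta$, and $F = G$.

Finally, since $\Delta$ is acyclic, the number of its faces with $p$ elements is $\sum_{i<p} (-1)^{p-1-i}\binom{k}{i} = \binom{k-1}{p-1}$.
\end{proof}

Let $\pdim S/I = p \geq 2$. The lattice $L_I$ is called \emph{maximal} if every surjective join-preserving map $L_{I'} \to L_I$, where $I' \subset S'$ has $k$ minimal generators and $\pdim S'/I' \leq p$, is an isomorphism.

\begin{corollary}\label{cor:max}
The map $\Delta \mapsto \Lc(\Delta)$ is a bijection from the isomorphism classes of $(p-1)$-dimensional stoss complexes on $[k]$ to those of maximal lattices with $k$ atoms and projective dimension $p$.
\end{corollary}
\begin{proof}
A nonempty face of $\Delta$ induces a simplex, and a minimal nonface induces a sphere. Hence
\begin{equation}\label{eq:recover}
\Delta = \set{F \with \text{every subset of } F \text{ lies in } \Lc(\Delta)},
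\end{equation}
so the lattice determines $\Delta$ up to isomorphism.

Suppose that $L_I$ is maximal, and take $\Delta$ and $J$ as in the proof of Theorem~\ref{thm:main}.
Setting all $y_V$ equal to $1$ gives a surjective join-preserving map $L_J \to L_I$, so $L_I \cong \Lc(\Delta)$.

Conversely, let $\Delta$ be given, and put
\[ J_\Delta := (u_1,\dotsc,u_k) \subset R_\Delta := \KK[y_V \with V \in \Lc(\Delta)]. \]
The $u_i$ are minimal generators, because $y_{\set{j}}$ divides all of them except $u_j$.
As in \eqref{eq:VJ} we have $V_{J_\Delta}(u) = \bigcap_{y_V \nmid u} V$, so $\Vc(J_\Delta) = \Lc(\Delta)$.
By Corollary~\ref{cor:res}, this lcm lattice has projective dimension $p$.

To see that it is maximal, let $I' = (m'_1,\dotsc,m'_k)$ be as in the definition, and let $\phi\colon L_{I'} \to L_{J_\Delta}$ be surjective and join-preserving.
Each $u_i$ is a join of some of the $\phi(m'_j)$ and, being an atom, equals one of them.
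So we may assume that $\phi(m'_i) = u_i$ for all $i$.
For $V \in \Lc(\Delta)$, the relation $m'_i \mid m'_V$ then implies $u_i \mid \lcm(u_j \with j \in V)$, that is, $i \in V$.
Hence $V = V_{I'}(m'_V)$.
With Proposition~\ref{prop:tree} we get
\[ \Lc(\Delta) \subseteq \Vc(I') \subseteq \Lc(\Delta') \]
for a $(p-1)$-dimensional stoss complex $\Delta'$.
Now \eqref{eq:recover} gives $\Delta \subseteq \Delta'$, and the two complexes have equally many faces by the count in the previous proof.
So both inclusions are equalities, and $\phi$ is an isomorphism.
\end{proof}

\subsection{One ideal for each complex}
It is remarked in \cite{K}, as a consequence of \cite{lcm}, that the hypothesis of Theorem~\ref{thm:main} need only be checked for one ideal per stoss complex.
This too can be seen directly: in the proof of the theorem, replace $J$ by $J_\Delta$ and use the next proposition.
Its proof pulls back a decomposition along a monotone map, a technique from \cite{IKM}.

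\begin{proposition}\label{prop:one}
If $\Delta$ is a stoss complex with $\Vc(I) \subseteq \Lc(\Delta)$, then $\spdim S/I \leq \spdim R_\Delta/J_\Delta$ and $\spdim I \leq \spdim J_\Delta$.
\end{proposition}
\begin{proof}
For $V \in \Lc(\Delta)$ let $w_V := \gcd(m_i \with i \notin V)$, with $w_{[k]} := 1$.
We claim that $m_i = \lcm(w_V \with i \notin V)$.
Clearly each of these $w_V$ divides $m_i$.
On the other hand, suppose that $x_j^d \mid m_i$ with $d \geq 1$, and let $V := \set{l \with x_j^d \nmid m_l}$.
Then $V = V_I(m)$, where $m$ arises from $m_{[k]}$ by lowering the exponent of $x_j$ to $d-1$.
So $V \in \Lc(\Delta)$, $i \notin V$ and $x_j^d \mid w_V$, which proves the claim.

For a monomial $m \in S$ put $\psi(m) := \prod_{w_V \mid m} y_V$.
By the claim, $m_i \mid m$ if and only if $u_i \mid \psi(m)$.
Hence $m \in I$ if and only if $\psi(m) \in J_\Delta$.
It remains to partition the preimage of a cone $C$ of codimension $r$ into finitely many cones of codimension at most $r$.

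Applied to $\psi(m)$, the condition of $C$ on the exponent of $y_V$ is always true, always false, equivalent to $w_V \mid m$, or equivalent to $w_V \nmid m$.
The last form is needed only when the condition is an equation.
So $\psi^{-1}(C)$ is empty, or it is the intersection of a cone of codimension $0$ with at most $r$ sets of the form $\set{m \with w \nmid m}$.
Each such set is a finite disjoint union of cones of codimension $1$: sort its elements by the first variable whose exponent is smaller than in $w$, and by that exponent.
Since a nonempty intersection of cones is a cone whose codimension is at most the sum of their codimensions, the assertion follows.
\end{proof}

\section{Discussion}
Stanley's inequality enters our argument only in its last step.
Indeed, Propositions~\ref{prop:tree} and~\ref{prop:one} show that, for $2 \leq p \leq k$, the largest value of $\spdim S/I$ over all ideals with $k$ minimal generators and $\pdim S/I \leq p$ is attained at one of the finitely many squarefree ideals $J_\Delta$ with $\dim \Delta = p-1$.
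The same is true for $\spdim I$.
So the reduction applies equally to the weaker inequality $\sdepth S/I \geq \depth S/I - 1$, which Katth\"an studies in \cite{K2} by means of maximal lattices.

\end{document}
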